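\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\pp}{\mathfrak{p}_+}
\newcommand{\cH}{\mathcal{H}}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\ad}{ad}

\title[Canonical resolutions of the constants]
{Canonical resolutions of the constants from one linear normalisation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bryant, Eastwood, Gover and Neusser constructed canonical fine resolutions of
the constant sheaf for a list of geometric structures, treating each structure
separately. We obtain them from one short argument. A single linear
normalisation makes the cotangent bundle a bundle of Lie algebras with
canonically graded homology, and the resolution is then a quotient of the
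de~Rham complex. The construction needs no Cartan connection, spectral sequence
or calculation in co-frames. Its last step, taken alone, yields the Rumin and
Rumin--Seshadri complexes.
\end{abstract}

\maketitle

\section{Introduction}
\v{C}ap, Slov\'ak and Sou\v{c}ek~\cite{CSS} attached
Bernstein--Gelfand--Gelfand (BGG) sequences to every parabolic geometry.
Calderbank and Diemer~\cite{CD} shortened the construction and found a variant
that, for the trivial representation, resolves the constant sheaf even in the
presence of curvature. Starting from a distribution, both constructions
presuppose the normal Cartan connection~\cite{T,CSc}. Bryant, Eastwood, Gover
and Neusser~\cite{BEGN} did without it on contact manifolds, on Engel manifolds
with a complement to the Engel line field, and for four kinds of Pfaffian
system in five, six and seven variables. Their main result is that each of
these structures carries a canonical locally exact complex, namely the BGG
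complex, with terms canonically split into irreducible bundles. For each
geometry they decompose the bundles of forms and run a spectral sequence, and
in three cases they find a special normalisation to split the terms. There is
also a uniform construction on filtered manifolds, due to Rumin~\cite{R2} and
developed in~\cite{DH,FT,GT}, but it depends on auxiliary choices. Different
choices give isomorphic complexes~\cite{GT}; this does not by itself provide
canonical operators between the split bundles.

Here we prove the result of~\cite{BEGN} for all these geometries together. The
contact case is Theorem~\ref{rumin} and the others are instances of
Theorem~\ref{main}. Theorem~\ref{bgg} identifies the complexes with those
of~\cite{CD}. Two of the ingredients are well known. Lemma~\ref{cancel} is
Rumin's cancellation~\cite{R2}, in the quotient form also found
in~\cite[\S2]{GT}. Lemma~\ref{normal} is the first step of Tanaka's
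prolongation~\cite{T}, in the language of~\cite{CSw}. Our observation is that
\emph{no later step is needed}: whatever freedom survives the first step
preserves the bracket of covectors and acts trivially on its homology. This
replaces both the inductive construction of the Cartan connection and the
separate normalisations of~\cite{BEGN}. The only non-elementary input is
Kostant's algebraic theorem~\cite{K}, on which the route through
\cite{CSc,CD} also relies. Sections \ref{engel}--\ref{sixseven} read off the
examples.

Throughout, $\Lambda^p$ is the bundle of $p$-forms on a smooth manifold~$M$,
and a vector bundle is denoted by the same symbol as its sheaf of smooth
sections.

\section{The Rumin complex}\label{contact}
All our complexes come from the following lemma. Filtrations of bundles are
finite and decreasing, and we call their index the \emph{weight}.

\begin{lemma}\label{cancel}
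Let $(E^\bullet,d)$ be a complex of first order operators between filtered
vector bundles. Suppose that $d$ preserves the filtrations and that
$\partial=\gr d$ is a bundle homomorphism. Let $K^p\subset Z^p\subset E^p$ be
filtered sub-bundles such that
\begin{equation}\label{hyp}
\gr Z^p\oplus\gr K^{p-1}\to\gr E^p,\qquad(z,y)\mapsto z+\partial y
\end{equation}
is an isomorphism for every~$p$. Then each section of $Z^p/K^p$ has exactly one
representative $z\in Z^p$ with $dz\in Z^{p+1}$, and $D[z]=[dz]$ defines a
complex of differential operators on $Z^\bullet/K^\bullet$ having the same
cohomology as $E^\bullet$ over every open set. The component of $D$ that raises
weight by $r$ has order at most~$r$.
\end{lemma}

\begin{proof}
After splitting the filtrations, the operator $(z,y)\mapsto z+dy$ is $S+N$,
where $S$ is the isomorphism (\ref{hyp}) and $N$ is of first order and raises
weight. Its inverse is the finite sum $\sum_j(-S^{-1}N)^jS^{-1}$. So, on
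sections,
$$E^p=Z^p\oplus dK^{p-1}\quad\text{and}\quad d\text{ is injective on }K^{p-1}.$$
Hence the spaces $K^p\oplus dK^{p-1}$ form an exact subcomplex of $E^\bullet$,
and the quotient is $Z^\bullet/K^\bullet$. Given $z\in Z^p$, there is exactly
one $y\in K^p$ with $d(z-y)\in Z^{p+1}$, which gives the description of~$D$.
The bound on orders holds for $d$ and for the inverse above, and it is
preserved by composition.
\end{proof}

Suppose that, on each fibre of $\gr E^\bullet$, an operator $\delta$ is a
non-zero multiple of the adjoint of $\partial$ for some inner product. Then
\begin{equation}\label{hodge}
\gr E^p=\ker\delta\oplus\im\partial,\qquad
\partial:\im\delta\xrightarrow{\ \cong\ }\im\partial,\qquad
\ker\delta/\im\delta\cong\ker\partial/\im\partial.
\end{equation}
In particular, (\ref{hyp}) is an isomorphism if $\gr Z=\ker\delta$ and
$\gr K=\im\delta$.

Now let $H$ be a contact distribution in dimension $2n+1$, let
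$L\subset\Lambda^1$ be its annihilator, and put $\Lambda_H^p=\Lambda^pH^*$.
Give the sub-bundle $\Lambda_H^{p-1}\otimes L\subset\Lambda^p$ weight $p+1$ and
the quotient $\Lambda_H^p$ weight~$p$. Then $\partial=\gr d$ is, up to sign,
the wedge product with the Levi form $L\to\Lambda_H^2$. Contraction with the
inverse of the Levi form defines a canonical homomorphism
$$\delta:\Lambda^p\to\Lambda_H^p\to\Lambda_H^{p-2}\otimes L
\subset\Lambda^{p-1},$$
and for a metric compatible with the Levi form $\gr\delta$ is a multiple of the
adjoint of~$\partial$. So Lemma~\ref{cancel} applies with $Z=\ker\delta$ and
$K=\im\delta$.

By the Lefschetz decomposition, wedging with a symplectic form in dimension
$2n$ is injective on $j$-forms for $j\leq n-1$ and maps onto the $(j+2)$-forms
for $j\geq n-1$. Write $\Lambda_{H\perp}^j$ for the trace-free forms if
$j\leq n$, and for the kernel of wedging if $j\geq n$. Then $Z^p/K^p$ is
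$\Lambda_{H\perp}^p$ for $p\leq n$ and $\Lambda_{H\perp}^{p-1}\otimes L$ for
$p>n$. With the Poincar\'e Lemma, this gives Rumin's complex~\cite{R1}.

\begin{theorem}\label{rumin}
A contact manifold of dimension $2n+1$ carries a canonical locally exact
complex
$$0\to\R\to\Lambda^0\to\Lambda_H^1\to\cdots\to\Lambda_{H\perp}^n\to
\Lambda_{H\perp}^n\otimes L\to\cdots\to\Lambda_H^{2n}\otimes L\to0.$$
\end{theorem}

\section{Parabolic geometries of depth two and three}\label{general}
Let $\g=\g_{-k}\oplus\cdots\oplus\g_k$ be a real graded Lie algebra of depth
$k\geq2$, with simple complexification and with bracket $\{\ ,\ \}$. Put
$\n=\bigoplus_{j<0}\g_j$ and $\pp=\bigoplus_{j>0}\g_j$, and assume that
$\g_{-1}$ generates~$\n$. We exclude the contact grading of
$\mathfrak{sp}(2n+2,\R)$, which corresponds to~\S\ref{contact}. The
\emph{weight} of a tensor is its eigenvalue under the element $e\in\g_0$ that
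acts on $\g_j$ by~$j$. Let $G_0$ be the group of automorphisms of $\g$
preserving the grading.

For $V=\R$ or $V=\g$, the Killing form $B$ identifies
$\Lambda^\bullet\n^*\otimes V$ with $\Lambda^\bullet\pp\otimes V$. This space
therefore carries the coboundary $\partial$ of $\n$ and the boundary $\delta$
of~$\pp$, whose sign we fix by $\delta(\xi\wedge\eta)=\{\xi,\eta\}$. Both
commute with $G_0$ and preserve weight. They are adjoint for the inner product
$-B(\cdot,\sigma\,\cdot)$, where $\sigma$ is a Cartan involution reversing the
grading~\cite[\S3.3.1]{CSl}. Thus (\ref{hodge}) holds for them. We write
$$\cH^p=H_p(\pp,\R)\cong H^p(\n,\R).$$

As in~\cite{BE}, we label an irreducible $\g_0$-module by the highest weight
$\mu$ of its dual, so that its weight in the above sense is $-\mu(e)$. The
simple roots $\alpha$ with $\alpha(e)=1$ are called \emph{crossed}, and $\rho$
is the sum of the fundamental weights. Kostant's theorem
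\cite[Theorem~5.14]{K} reads as follows.
\begin{quote}\itshape
After complexification, let $V^*$ be irreducible with highest weight $\lambda$.
Then $H^p(\n,V)$ is the direct sum, without multiplicity, of the modules
labelled $w(\lambda+\rho)-\rho$, where $w$ runs over the Weyl group elements of
length $p$ for which $w\rho$ is positive on the uncrossed simple coroots.
\end{quote}
For $V=\g$ and $p=1$ the labels are
$\theta-(\langle\theta,\alpha^\vee\rangle+1)\alpha$, where $\theta$ is the
highest root and $\alpha$ is crossed. Their weights are
$1-k+\langle\theta,\alpha^\vee\rangle$. Now
$\langle\theta,\alpha^\vee\rangle\leq1$ except at the first node in type~$C$,
where it is~$2$, and crossing that node with $k=2$ gives the excluded grading.
So $H^1(\n,\g)$ has no part of weight one, that is,
\begin{equation}\label{cocycle}
\text{every cocycle $\psi:\n\to\g$ of weight one is $\{\xi,\cdot\,\}$ for some
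$\xi\in\g_1$.}
\end{equation}

A \emph{structure of type $\g$} on $M$ is a regular infinitesimal flag
structure~\cite[\S3.1.6]{CSl}. It consists of a filtration
$T^{-1}\subset\cdots\subset T^{-k}=TM$ with $[T^{-i},T^{-j}]\subset T^{-i-j}$,
a principal $G_0$-bundle, and an isomorphism of graded Lie algebras between
$\gr TM$ and the associated bundle with fibre~$\n$. From now on a $G_0$-module
also denotes its associated bundle. The forms are filtered by weight, with
$\gr\Lambda^p=\Lambda^p\pp$. In the formula for $d$ in terms of vector fields,
the terms that differentiate the form raise weight, and the terms with a
bracket induce~$\partial$. Hence $\gr d=\partial$.

A \emph{splitting} is a filtered isomorphism $s:\n\to TM$ inducing the identity
on $\gr TM$. Given a splitting and a connection $\nabla$ on the $G_0$-bundle,
let $\tau$ be the weight one component of the tensor
$$\nabla_{sX}Y-\nabla_{sY}X-s^{-1}[sX,sY]\qquad(X,Y\in\n).$$
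We call $s$ \emph{preferred} if $\delta\tau=0$ for some~$\nabla$.

\begin{lemma}\label{normal}
Preferred splittings exist. If $s$ and $s'$ are preferred, then their
transposes $\Lambda^1\to\pp$ are related by
$$s'^*=(1+\epsilon)\circ\exp(\ad\xi)\circ s^*,$$
where $\xi$ is a section of $\g_1$ and $\epsilon$ raises weight by at least
two.
\end{lemma}

\begin{proof}
Fix a pair $(s,\nabla)$. Any other pair is $s'=s\circ(1-\phi)$,
$\nabla'=\nabla+A$, where $\phi:\n\to\n$ raises weight and $A$ is a
$\g_0$-valued $1$-form. Define $\psi:\n\to\g$ to be $A$ on $\g_{-1}$, and the
weight one part $\phi_1$ of $\phi$ on $\g_{-j}$ for $j\geq2$. Every $\psi$ of
weight one arises in this way. Since $s^{-1}[sX,sY]$ equals $\{X,Y\}$ up to
terms of higher weight,
$$(\tau'-\tau)(X,Y)=\{\psi X,Y\}+\{X,\psi Y\}-\psi\{X,Y\}
=\partial\psi(X,Y).$$
(The term $\{\psi X,Y\}$ comes from the connection if $X\in\g_{-1}$, and from
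the bracket if $X\in\g_{-j}$ with $j\geq2$.) By (\ref{hodge}) we can choose
$\psi$ so that $\delta\tau'=0$, which proves existence.

If $\delta\tau=\delta\tau'=0$, then
$\partial\psi\in\ker\delta\cap\im\partial=0$, so $\psi=\{\xi,\cdot\,\}$
by~(\ref{cocycle}). By invariance of~$B$, the transpose of $\phi_1$ is
$-\ad\xi$ on~$\pp$. Thus $s'^*\circ(s^*)^{-1}=1-\phi^*$ agrees with
$\exp(\ad\xi)$ up to terms that raise weight by at least two.
\end{proof}

\begin{theorem}\label{main}
Suppose that $k=2$, or that $k=3$ and the weights within each $\cH^p$ differ by
at most one. Then a structure of type $\g$ on an $m$-manifold determines a
canonical locally exact complex of differential operators
$$0\to\R\to\cH^0\to\cH^1\to\cdots\to\cH^m\to0.$$
Each $\cH^p$, with its decomposition as a $G_0$-module, is canonically a
sub-quotient of~$\Lambda^p$.
\end{theorem}

\begin{proof}
Use a preferred splitting to identify $\Lambda^\bullet$ with
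$\Lambda^\bullet\pp$, and put $Z=\ker\delta$ and $K=\im\delta$. Then
$Z^p/K^p=\cH^p$, and Lemma~\ref{cancel} together with the Poincar\'e Lemma
gives the complex. It depends only on $Z$, on $K$, and on the identification
$Z^p/K^p=\cH^p$. So it suffices to show that both factors in
Lemma~\ref{normal} are automorphisms of the Lie algebra $\pp$ that act
trivially on its homology.

For $\exp(\ad\xi)$ this follows from Cartan's formula
$(\ad\xi)c=\delta(\xi\wedge c)+\xi\wedge\delta c$. If $k=2$, then $\epsilon=0$.
If $k=3$, then $\epsilon$ kills commutators and takes values in the central
subspace~$\g_3$, so $1+\epsilon$ is an automorphism. Its action on $\cH^p$
differs from the identity by a map that raises weight by at least two, and by
hypothesis such a map is zero.
\end{proof}

The Cartan connection enters only when we compare with the older construction.

\begin{theorem}\label{bgg}
The complexes of Theorems\/~{\rm\ref{rumin}} and\/~{\rm\ref{main}} are the BGG
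complexes for the trivial representation, in the torsion-free version
of\/~{\rm\cite{CD}}, of any regular normal parabolic geometry inducing the
given structure.
\end{theorem}

\begin{proof}
Such a geometry defines a boundary $\delta$ on forms and an isomorphism
$\ker\delta/\im\delta\cong\cH^\bullet$. Its BGG operator sends a class to
$[dz]$, where $z$ is the unique representative with $\delta z=0$ and
$\delta dz=0$ (see \cite{CD} and \cite[\S1.3]{DH}). This is the recipe of
Lemma~\ref{cancel}, so we need only compare the boundaries and the
isomorphisms.

Pull back the Cartan connection along a local $G_0$-equivariant section of the
Cartan bundle over the $G_0$-bundle. Its $\n$-component is the inverse of a
splitting~$s$, and $s^*$ induces the boundary and isomorphism just mentioned.
Its $\g_0$-component is a connection~$\nabla$. The $\pp$-component and the
curvature of $\nabla$ enter the Cartan curvature $\kappa$ only in weight two or
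more, so the weight one part of $\kappa$ is~$\tau$. Normality means
$\delta\kappa=0$. Hence $s$ is preferred, as required. In the contact case the
bracket $\g_1\times\g_1\to\g_2$ is a constant multiple of the inverse Levi
form, so the boundary is already that of \S\ref{contact}, up to scale.
\end{proof}

It remains to name $\g$ in each example and read off Kostant's labels $w\rho-\rho$.
That the graded tangent spaces and their frame groups, as listed below, are the
$\n$ and $G_0$ of the stated gradings is standard; see \cite[Chapter~4]{CSl}
and~\cite{Y}. We write a label as its string of Dynkin coefficients in Bourbaki
order, with its weight as a subscript. In every example Kostant's summands are
real and $G_0$-invariant, because they are self-conjugate and the marked Dynkin
diagram has no symmetry.

\section{The Engel complex}\label{engel}
Let $H$ be an Engel distribution on a $4$-manifold, with Engel line field
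$\ell$ and a chosen complement $\ell'\subset H$. Iterated brackets give
$$\gr TM=(\ell\oplus\ell')\oplus(\ell\otimes\ell')\oplus
(\ell\otimes\ell'^{\,2}),$$
with frame group $\mathrm{GL}_1\times\mathrm{GL}_1$. Here
$\g=\mathfrak{sp}(4,\R)$ with both nodes crossed, and $k=3$. The positive
roots, in angular order, are
$\alpha_1,2\alpha_1+\alpha_2,\alpha_1+\alpha_2,\alpha_2$, where
$\alpha_1=(2,-1)$ and $\alpha_2=(-2,2)$. The labels in degree $p$ are minus the
sums of $p$ consecutive roots taken from either end. The resulting weights,
shown below, differ by at most one in each degree, so Theorem~\ref{main}
applies.

\begin{theorem}
An Engel manifold with a complement to its Engel line field carries a canonical
locally exact complex
\begin{multline*}
0\to\R\to(0,0)_0\to(2,-2)_1\oplus(-2,1)_1\to(2,-3)_3\oplus(-4,1)_4\\
\to(0,-3)_6\oplus(-4,0)_6\to(-2,-2)_7\to0.
\end{multline*}
\end{theorem}

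\section{Pfaffian systems in five variables}\label{five}
For a generic rank two distribution $H$ on a $5$-manifold,
$\gr TM=H\oplus\Lambda^2H\oplus(H\otimes\Lambda^2H)$, with frame group
$\mathrm{GL}_2$. Here $\g$ is the split form of $G_2$ with its first node
crossed, and $k=3$. The labels are minus the partial sums of
$$\alpha_1,\quad3\alpha_1+\alpha_2,\quad2\alpha_1+\alpha_2,\quad
3\alpha_1+2\alpha_2,\quad\alpha_1+\alpha_2,$$
where $\alpha_1=(2,-1)$ and $\alpha_2=(-3,2)$. Each degree has a single weight,
so Theorem~\ref{main} applies.

\begin{theorem}
A generic rank two distribution on a $5$-manifold determines a canonical
locally exact complex
$$0\to\R\to(0,0)_0\to(-2,1)_1\to(-5,2)_4\to(-6,2)_6\to(-6,1)_9\to
(-5,0)_{10}\to0.$$
\end{theorem}

The three intermediate complexes of \cite[Theorems~1--3]{BEGN} arise by
cancelling less. Lemma~\ref{cancel} still applies if, for $p>q$, we replace
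$K^p$ by $0$ and $Z^{p+1}$ by~$\Lambda^{p+1}$. Let $I'\subset\Lambda^1$ be the
sub-bundle of weight~$3$. Then $K^1$ is the annihilator of~$H$, and
$Z^2=\Lambda^1\wedge I'$, since the latter lies in $\ker\delta$ by weight and
both have rank~$7$. Taking $q=1$ and $q=2$ gives the resolutions
\begin{gather*}
\Lambda^0\to\Lambda_H^1\to\Lambda^1\wedge I'\xrightarrow{d}\Lambda^3
\xrightarrow{d}\Lambda^4\xrightarrow{d}\Lambda^5\to0,\\
\Lambda^0\to\Lambda_H^1\to(-5,2)\to Z^3\xrightarrow{d}\Lambda^4
\xrightarrow{d}\Lambda^5\to0,
\end{gather*}
where $Z^3$ has rank~$6$. Finally, let $B^3\subset\Lambda^3$ be the rank $9$
sub-bundle of weight at least~$5$. The bundle map
$\partial:\Lambda^1\wedge I'\to\Lambda^3/B^3$ is onto, because neither $\cH^3$
nor $\Lambda^4$ has a part of weight~$4$. If $B^2$ is its kernel, then
$$\Lambda^0\to\Lambda_H^1\to B^2\xrightarrow{d}B^3\xrightarrow{d}\Lambda^4
\xrightarrow{d}\Lambda^5\to0$$
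is a subcomplex of the first resolution. The quotient is an isomorphism of line
bundles, so this is a resolution too.

The other geometry in five variables consists of transverse distributions
$\ell$ and $F$, of ranks one and two, such that $H=\ell\oplus F$ satisfies
$[F,F]\subset H$ and $[H,H]=TM$. Then $\gr TM=H\oplus(\ell\otimes F)$, with
frame group $\mathrm{GL}_1\times\mathrm{GL}_2$. Here $\g=\mathfrak{sl}(4,\R)$
with its first two nodes crossed, and $k=2$. The labels are
$(x-y-1,y-z-1,z-t-1)$, where $(x,y,z,t)$ is a permutation of $(3,2,1,0)$
with~$z>t$.

\begin{theorem}
Such a pair $(\ell,F)$ determines a canonical locally exact complex
\begin{align*}
0\to\R&\to(0,0,0)_0\to(1,-2,1)_1\oplus(-2,1,0)_1\\
&\to(2,-3,0)_2\oplus(0,-3,2)_3\oplus(-3,0,1)_3\\
&\to(1,-4,1)_4\oplus(-2,-2,2)_4\oplus(-4,0,0)_5\\
&\to(0,-4,0)_6\oplus(-3,-2,1)_6\to(-2,-3,0)_7\to0.
\end{align*}
\end{theorem}

\section{Pfaffian systems in six and seven variables}\label{sixseven}
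For a generic rank three distribution $H$ on a $6$-manifold,
$\gr TM=H\oplus\Lambda^2H$, with frame group $\mathrm{GL}_3$. Here
$\g=\mathfrak{so}(4,3)$ with its last node crossed, and $k=2$. The labels are
$(x-y-1,y-z-1,2z-1)$, where $x>y>z$ is a signed permutation of
$(\frac52,\frac32,\frac12)$.

\begin{theorem}
A generic rank three distribution on a $6$-manifold determines a canonical
locally exact complex
\begin{align*}
0\to\R&\to(0,0,0)_0\to(0,1,-2)_1\to(1,1,-4)_3\to(2,0,-4)_4\oplus(0,2,-6)_5\\
&\to(1,1,-6)_6\to(1,0,-6)_8\to(0,0,-6)_9\to0.
\end{align*}
\end{theorem}

A rank four distribution $H$ on a $7$-manifold is \emph{generic} if its Levi
form lies in one of the two open orbits~\cite{M}. Equivalently, the Levi form
embeds the annihilator of $H$ in $\Lambda_H^2$ as a sub-bundle on which the
wedge product is non-degenerate. The frame group is the stabiliser in
$\mathrm{GL}_4$ of this space of $2$-forms. Here $\g$ is $\mathfrak{sp}(2,1)$
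in the definite (elliptic) case and $\mathfrak{sp}(6,\R)$ in the indefinite
(hyperbolic) case, with the middle node crossed, and $k=2$. The labels are
$(x-y-1,y-z-1,z-1)$, where $(x,y,z)$ is a signed permutation of $(3,2,1)$ with
$x>y$ and~$z>0$.

\begin{theorem}
A generic rank four distribution on a $7$-manifold determines a canonical
locally exact complex
\begin{align*}
0\to\R&\to(0,0,0)_0\to(1,-2,1)_1\to(0,-3,2)_2\oplus(3,-4,1)_3\\
&\to(2,-5,2)_4\oplus(4,-4,0)_4\to(4,-5,0)_6\oplus(2,-6,2)_6\\
&\to(3,-6,1)_7\oplus(0,-6,2)_8\to(1,-6,1)_9\to(0,-5,0)_{10}\to0.
\end{align*}
\end{theorem}

The last three theorems are \cite[Theorems 8, 6 and 11]{BEGN}, respectively.
Forgetting the direct sum decompositions gives \cite[Theorems 7, 4 and
9]{BEGN}. Their explicit normalisations \cite[Theorems 5 and 10]{BEGN} serve to
produce these decompositions, and Lemma~\ref{normal} makes them unnecessary.

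\section{The Rumin--Seshadri complex}
Let $J$ be a symplectic form on a $2n$-manifold. Following~\cite{BEGN},
consider
$$E^p=\Lambda^p\oplus\Lambda^{p-1},\qquad
(\omega,\mu)\mapsto(d\omega+(-1)^pJ\wedge\mu,\ d\mu).$$
Give the two summands weights $p$ and $p+1$. Then
$\partial(\omega,\mu)=((-1)^pJ\wedge\mu,0)$, and the linear algebra is that
of~\S\ref{contact}, with $\delta$ given by contraction with $J^{-1}$.
Lemma~\ref{cancel} yields a complex whose term in degree $p$ is
$\Lambda_\perp^p$ for $p\leq n$ and
$\Lambda_\perp^{p-1}\cong\Lambda_\perp^{2n+1-p}$ for $p>n$. Its first $n$
operators are the trace-free parts of~$d$. This complex appears also in
\cite{Sm} for $n=2$ and in \cite{TY} in general.

\begin{theorem}
A symplectic $2n$-manifold carries a canonical complex
$$\Lambda^0\to\Lambda^1\to\Lambda_\perp^2\to\cdots\to\Lambda_\perp^n\to
\Lambda_\perp^n\to\cdots\to\Lambda_\perp^2\to\Lambda^1\to\Lambda^0$$
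whose cohomology sheaves are $\R$ in degrees $0$ and $1$ and zero otherwise. If
$M$ is compact, its first cohomology on global sections is $H^1(M,\R)$.
\end{theorem}

\begin{proof}
By Lemma~\ref{cancel} we may compute with~$E^\bullet$. The exact sequence of
complexes $0\to\Lambda^\bullet\to E^\bullet\to\Lambda^{\bullet-1}\to0$ has
connecting homomorphism $\pm[J]\wedge$. With the Poincar\'e Lemma, its long
exact sequence gives the cohomology sheaves. Globally it gives
$$0\to H^1(M,\R)\to H^1(\Gamma E^\bullet)\to H^0(M,\R)
\xrightarrow{\ \pm[J]\ }H^2(M,\R).$$
If $M$ is compact the last map is injective, since $J^n$ is a volume form on
each component.
\end{proof}

\end{document}
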